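# First-arrival times of pulsar signals for arbitrary orbits in the Kerr, deformed Kerr and rotating Janis–Newman–Winicour spacetimes

Claude

*Autonomous unpublished manuscript*

## Abstract

*Context.* Relativistic pulsar delays in the Kerr spacetime, the deformed Kerr (Johannsen–Psaltis, JP) spacetime and the rotating Janis–Newman–Winicour (JNW) spacetime have been compared numerically for a circular equatorial orbit seen edge-on.

*Aims.* We remove the restrictions on the orbit and the observer, with errors that stay controlled through superior conjunction.

*Methods.* We write the light cones of the three metrics in one form and combine Fermat's principle with convex duality.

*Results.* For Kerr and rotating JNW, the first-arrival time between any two points outside a cut-off radius obeys an exact min–max formula. For the non-separable JP metric it lies between two such expressions, at most $14|\epsilon|M^3a^2/r_m^4$ apart, where $r_m$ is the closest approach. In all three spacetimes the delay equals that of the non-rotating object at an explicitly displaced position, plus one local term. The error is of order $M^4/r_m^3$ at every orbital phase, including the caustic. We also show that a reported JNW signal of 13.26 s falls to about 21 ms when orbits of equal period are compared.

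## 1. Introduction

A pulsar close to Sgr A* could measure the spin and quadrupole moment of the central object (Liu et al. 2012). Since $GM/c^3\simeq20$ s and the expected timing precision is 1 ms or better, light propagation must be modelled well beyond the Shapiro logarithm.

Exact delays are known for Schwarzschild (Hackmann & Dhani 2019), for equatorial rays in Kerr (Ben-Salem & Hackmann 2022), and for static naked singularities (Kalsariya et al. 2024). Bambhaniya et al. (2025, hereafter B25) extended the equatorial calculation to the JP metric (Johannsen & Psaltis 2011) and the rotating JNW metric (Solanki et al. 2022). They left inclined and eccentric orbits and general observers open.

Off the equator, Kerr rays are found by solving nonlinear equations for two constants of motion, branch by branch (Yang & Wang 2013; Zhou et al. 2024). This method does not extend to the rotating JP metric, whose null geodesic equations do not separate. Current timing models use either exact Schwarzschild propagation (Della Monica & de Martino 2026) or second-order post-Newtonian terms that diverge at conjunction (Hu et al. 2026).

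Two lines of work are closest to ours. Teyssandier (2022), building on Linet & Teyssandier (2016), obtained bounded expressions for the leading spin and quadrupole delays. At conjunction these depend on a ray plane that the method leaves free, and they come without a remainder estimate. In lensing theory, Kerr is known to act at low order as a displaced Schwarzschild lens (Asada & Kasai 2000). Sereno & De Luca (2008) computed the position and shape of its primary caustic. We take the idea of a displacement from these papers.

To our knowledge, three things here are new. They are the min–max formula, the enclosure of the JP delay, and a displacement law that is complete at third order and proved for every emitter direction. All three hold point by point, so they apply to any inclination, eccentricity and spin orientation.

Section 2 gives the common form of the metrics. Section 3 treats Kerr, by arguments that also cover the other models. Section 4 turns to the two mimickers, and Section 5 summarises. We set $G=c=1$ and take $0\le a\le M$.

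## 2. Null geodesics in a common form

Write $s=\sin\theta$ and $\rho^2=r^2+a^2\cos^2\theta$. Each of the three metrics is conformal to

$$
-\Delta N^2+\frac{dr^2}{\Delta}+d\theta^2+s^2\omega^2,\qquad dt=WN+as^2\omega,\qquad d\phi=aN+\omega, \tag{1}
$$

where the last two relations define the one-forms $N$ and $\omega$. For rotating JNW, with $\mu=M/\nu$,

$$
W=K+a^2,\qquad K=r^2\Big(1-\frac{2\mu}{r}\Big)^{1-\nu},\qquad \Delta=r^2-2\mu r+a^2 . \tag{2}
$$

Kerr is the case $\nu=1$. For JP, with $H=1+h$ and $h=\epsilon M^3r/\rho^4$,

$$
W=\frac{\rho^2}{H}+a^2s^2,\qquad \Delta=\frac{\rho^2-2Mr}{H}+a^2s^2 . \tag{3}
$$

To check this, put $\Sigma=W-a^2s^2$ and $\varpi=dt-as^2d\phi$. The $(t,\phi)$ part of Eq. (1) is then

$$
-(\Delta-a^2s^2)\varpi^2/\Sigma^2-2as^2\varpi\,d\phi/\Sigma+s^2d\phi^2 .
$$

Multiplying Eq. (1) by $\Sigma$ for Eq. (2), or by $\rho^2$ for Eq. (3), gives the line elements of B25.

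Along a curve we also write $N,\omega$ for the values of these forms on its tangent. The curve is future causal when

$$
\sqrt\Delta\,N\ge\big(\dot r^2/\Delta+\dot\theta^2+s^2\omega^2\big)^{1/2}. \tag{4}
$$

A covector $(-1,p_r,p_\theta,\lambda)$ is causal, with the orientation of a photon momentum, when

$$
\big(\Delta^2p_r^2+\Delta\kappa^2\big)^{1/2}+a\lambda\le W,\qquad \kappa^2=p_\theta^2+\frac{(\lambda-as^2)^2}{s^2},\quad\kappa\ge0. \tag{5}
$$

Let $\mathcal C$ be this convex set of spatial covectors. The least time needed for a small displacement $v$ is $F(v)=\max_{p\in\mathcal C}p\cdot v$.

We consider signals that stay in $r\ge r_*$, which keeps the singular regions out of the problem. The *first-arrival time* $T$ from the emitter $e$ to the observer $o$ is the minimum of $\int F$ over such curves. By Fermat's principle, a minimiser that avoids $r=r_*$ is a light ray. If two metrics have minimisers $c_1$ and $c_2$, each is a trial curve for the other, so

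$$
\int_{c_1}(F_1-F_2)\le T_1-T_2\le\int_{c_2}(F_1-F_2). \tag{6}
$$

We call a model *separable* if $W$ and $\Delta$ depend only on $r$. For such a model we assume, for $r\ge r_*$,

$$
a\le r/12,\qquad 0.7r^2\le\Delta\le W,\qquad rW'\ge1.94\,W,\qquad r\Delta'\le2.4\,\Delta . \tag{7}
$$

Equation (2) satisfies this with $r_*=12M$ when $0.6\le\nu\le1$. Indeed $1-2\mu/r\ge0.72$, $rK'\ge2K$, and $r\Delta'/\Delta\le(2r-2\mu)/(r-2\mu)<2.39$. Smaller $\nu$ requires a larger $r_*$. The region lies outside any ergoregion and $F\ge0.99|\dot r|$, so a minimiser exists.

Put $u(r)=(W-a\lambda)/\sqrt\Delta$. Equation (7) gives $a/\sqrt\Delta<0.1$ and $a^2/W<0.01$. Hence, wherever $|\lambda|\le\kappa+a$ and $0\le\kappa\le u$,

$$
a|\lambda|\le0.123\,W,\qquad \frac{ru'}{u}\ge\frac{1.94}{1.123}-1.2>\frac12 . \tag{8}
$$

In particular, once $\kappa\le u$ holds at one radius, it holds at all larger radii.

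The cut-off does not constrain the angles. A minimiser therefore satisfies the Euler–Lagrange equations in $\theta$ and $\phi$ even if it touches $r_*$. So $p_\theta$ is continuous off the axis, and $\lambda$ and $\kappa$ are constant (Carter 1968). In the Mino parameter $\gamma$,

$$
\Big(\frac{dr}{d\gamma}\Big)^2=\mathcal R\equiv\Delta(u^2-\kappa^2),\qquad
\Big(\frac{d\theta}{d\gamma}\Big)^2=\Theta\equiv\kappa^2-\frac{(\lambda-as^2)^2}{s^2}, \tag{9}
$$

with $N=(W-a\lambda)/\Delta$ and $\omega=\lambda/s^2-a$.

## 3. First-arrival time in the Kerr spacetime

### 3.1. An exact formula

This subsection applies to every separable model that satisfies Eq. (7). Let $r_*\le r_e\le r_o$.

A *route* consists of a radius $r_m\in[r_*,r_e]$, an angle $\theta_m\in[0,\pi]$ and an integer $j$. Put $\Phi=\phi_o-\phi_e+2\pi j$, and let $I$ be the smallest interval containing $\theta_e,\theta_m,\theta_o$. Define

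$$
S(\lambda,\kappa)=\lambda\Phi+\Big(\int_{r_m}^{r_e}+\int_{r_m}^{r_o}\Big)\frac{\sqrt{\mathcal R}}{\Delta}dr
+\Big|\int_{\theta_m}^{\theta_e}\!\sqrt\Theta\,d\theta\Big|+\Big|\int_{\theta_m}^{\theta_o}\!\sqrt\Theta\,d\theta\Big| \tag{10}
$$

on the set

$$
\mathcal D=\{(\lambda,\kappa):\ 0\le\kappa\le u(r_m),\ \ |\lambda-as^2|\le\kappa s\ \text{ for all }\theta\in I\}. \tag{11}
$$

Only the extreme values of $s$ on $I$ matter, so $\mathcal D$ is a compact convex polygon, possibly degenerate. It contains $(0,a)$. Each integrand has the form $(x^2-y^2)^{1/2}$, with $x\ge|y|$ and $x,y$ affine in $(\lambda,\kappa)$. Hence $S$ is concave.

**Shape of a minimiser.** Away from the cut-off, $d^2r/d\gamma^2=\Delta uu'>0$ wherever $\mathcal R=0$. So $r$ has no interior maximum.

We next show that $\theta$ has at most one interior turning point, counting a passage through the axis as one. With $y=\cos\theta$,

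$$
(dy/d\gamma)^2=\kappa^2(1-y^2)-\big[\lambda-a(1-y^2)\big]^2 .
$$

The right-hand side is concave in $y^2$, and at $y=0$ it equals $Q=\kappa^2-(\lambda-a)^2$.

If $Q>0$, then $y(\gamma+\Gamma)=-y(\gamma)$, where $\Gamma$ is the interval between turning points. We use the reflection argument familiar from surfaces of revolution. Suppose there are two interior turning points. Then the curve contains an interior arc $[\gamma_0,\gamma_0+\Gamma]$ that does not start at a turning point. On this arc keep $r$ and $N$, and replace

$$
y(\gamma)\to-y(2\gamma_0+\Gamma-\gamma),\qquad \omega(\gamma)\to\omega(2\gamma_0+\Gamma-\gamma).
$$

This preserves Eq. (4), the end values of $y$, and the elapsed $t$ and $\phi$. The new curve is thus a minimiser whose $p_\theta$ jumps at $\gamma_0$, which is impossible.

If $Q\le0$ and $y$ is not constant, then $\Theta\ge0$ at a point with $y\neq0$ forces $|\lambda|\le a$. It follows that $\kappa\le2a$ and $\kappa^2+2a\lambda\le2a^2$. The function $Y=dy/d\gamma$ obeys

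$$
Y''=-(\kappa^2+2a\lambda-2a^2+6a^2y^2)\,Y .
$$

By Sturm comparison its zeros are at least $\pi/(\sqrt6a)$ apart. But Eq. (7) now gives $\sqrt{\mathcal R}\ge2r^2/3$, so the whole curve lasts a Mino time of at most $3/r_*\le1/(4a)$. Two turning points are again impossible.

A minimiser therefore follows a route. Its $r_m$ is its least radius, and its $\theta_m$ is its turning angle, or $\theta_e$ if it has none.

**Lower bound.** Take this route and any $(\lambda,\kappa)\in\mathcal D$. Put $w=(\dot\theta^2+s^2\omega^2)^{1/2}$. Equation (4) and the Cauchy–Schwarz inequality give

$$
N(W-a\lambda)-\kappa w\ge\frac{\sqrt{\mathcal R}}{\Delta}|\dot r|,\qquad
\kappa w-(\lambda-as^2)\omega\ge\sqrt\Theta\,|\dot\theta| . \tag{12}
$$

The two left-hand sides add up to $\dot t-\lambda\dot\phi$. Integration gives $T\ge\max_{\mathcal D}S$ for this route, with equality at the minimiser's own constants.

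**Upper bound.** Now take any route. Let $r(\sigma)$ and $\theta(\sigma)$, $0\le\sigma\le1$, run piecewise linearly through $r_e,r_m,r_o$ and $\theta_e,\theta_m,\theta_o$. Consider bounded measurable functions $N,\omega,w,\tilde w$, with $w$ and $\tilde w$ bounded away from zero, such that

$$
\sqrt\Delta N\ge(\dot r^2/\Delta+w^2)^{1/2},\qquad \tilde w\ge(\dot\theta^2+s^2\omega^2)^{1/2}.
$$

They form a convex set, on which we define the affine functionals

$$
J=\int(WN+as^2\omega)\,d\sigma,\qquad z_1=\int(\tilde w-w)\,d\sigma,\qquad z_2=\Phi-\int(aN+\omega)\,d\sigma .
$$

Suppose $z_1=z_2=0$. Reparametrise the radial data by $\int w\,d\sigma$ and the angular data by $\int\tilde w\,d\sigma$. Both parameters have the same range, and together the data define a causal curve from $e$ to $o$ of duration $J$. So $T\le V(0)$, where $V(z)$ is the infimum of $J$ at given $z=(z_1,z_2)$. The function $V$ is convex.

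The combination $J+\kappa z_1+\lambda z_2$ equals $\lambda\Phi$ plus the integrals of the two left-hand sides in Eq. (12), with $\tilde w$ in the second. Minimising pointwise, and truncating where the optimum is unbounded or zero, gives

$$
\inf_z\,[V(z)+\kappa z_1+\lambda z_2]=
\begin{cases}S(\lambda,\kappa)&\text{on }\mathcal D,\\ -\infty&\text{elsewhere.}\end{cases} \tag{13}
$$

The choice $(\lambda,\kappa)=(0,a)$ shows that $V>-\infty$.

Every $z$ is attainable. Take $\omega$ constant, $\tilde w=(\dot\theta^2+s^2\omega^2)^{1/2}+|z_1|+1$, $w$ the constant fixed by $z_1$, and $N$ minimal. Then $\int aN\,d\sigma\le|\omega|/10+\text{const}$, so $z_2$ takes every value as $\omega$ varies.

A finite convex function on $\mathbb R^2$ has a subgradient at every point (Rockafellar 1970, Theorem 23.4). Let $-(\kappa,\lambda)$ be one at $z=0$. Equation (13) then shows that $(\lambda,\kappa)\in\mathcal D$ and $V(0)=S(\lambda,\kappa)$. Hence $T\le\max_{\mathcal D}S$ for every route. We have proved the following.

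**Result 1.** *In a separable model that satisfies Eq. (7), for any emitter and observer with $r_*\le r_e\le r_o$,*

$$
\boxed{\,T=\min_{r_m,\ \theta_m,\ j}\ \ \max_{(\lambda,\kappa)\in\mathcal D}S(\lambda,\kappa).\,} \tag{14}
$$

The function $S$ is Carter's action. What Eq. (14) adds is the rule that selects the first signal. It needs no choice between direct and indirect rays, and its integrands are bounded. It remains valid on and inside caustics. If the minimum is attained only at $r_m>r_*$, every minimiser is a true light ray.

The outer problem is not convex, but its error can be bounded. Move $r_m$ and $\theta_m$ by $\delta r$ and $\delta\theta$ so as to enlarge the swept ranges. Then $\mathcal D$ shrinks, and by Eq. (8) $S$ grows by at most

$$
2.3\,\big[\delta r\,\sup(W/\Delta)+\delta\theta\,(W/\sqrt\Delta)_{r_e}\big].
$$

A minimum over a grid with these spacings, end points included, thus exceeds $T$ by at most this amount. The inner maximum is convex in $j$, so the best $j$ is found by descent.

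### 3.2. The first ray from a distant pulsar

We now seek an explicit expression for $r_e\gg M$. This subsection and the next cover all three metrics, with $\mu=M$ for Kerr and JP. The constants in $O(\cdot)$ may depend on $\nu$, $\epsilon$ and $r_*/M$, but not on the positions or the spin.

Introduce

$$
r=\xi+\mu+\frac{\mu^2}{4\xi},\qquad
\mathbf X=\big(\sqrt{\xi^2+a^2}\,s\cos\phi,\ \sqrt{\xi^2+a^2}\,s\sin\phi,\ \xi\cos\theta\big). \tag{15}
$$

Put $R=|\mathbf X|$, $U=1/R$ and $\mathbf a=a\hat{\mathbf z}$. For the metrics (2), with $f=(\Delta-a^2s^2)/\Sigma$, the null condition gives

$$
F=f^{-1}\Big[(\Delta-a^2s^2)\Big(\frac{\dot r^2}{\Delta}+\dot\theta^2\Big)+\Delta s^2\dot\phi^2\Big]^{1/2}-(f^{-1}-1)\,as^2\dot\phi .
$$

We expand this using three facts.

- For $a=0$, $F=f^{-1}(1-\mu^2/4\xi^2)|\dot{\mathbf X}|$ and $\ln f=-2M/\xi-M\mu^2/(6\xi^3)+O(M^5/\xi^5)$.
- To first order in $M$ and all orders in $a$, the square root equals $|\dot{\mathbf X}|$ and $f^{-1}-1=2M\,\mathrm{Re}\,U(\mathbf X-i\mathbf a)$.
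- The first term of $F$ is even in $a$ and the second is odd.

At leading order the JP deformation multiplies $g_{tt}$ and $g_{rr}$ by $1+h$. For a unit tangent $\mathbf e$ at angle $\alpha$ to $\mathbf X$ we therefore obtain

$$
F=F_0(R)-\frac{\epsilon M^3}{2R^3}\sin^2\alpha-M(\mathbf a\cdot\nabla)^2U+(\mathbf e\times\mathbf a)\cdot\nabla(2MU+M^2U^2)+O(M^4U^4). \tag{16}
$$

Here $F_0=1+2MU+(2M^2-\mu^2/4)U^2+O(M^3U^3)$ does not depend on $a$.

Assume $R_o\ge R_e^3/M^2$, as in B25. Let $\mathbf k=\mathbf X_o/R_o$, and let $\psi$ be the angle between $\mathbf X_e$ and $\mathbf k$. Define $\chi\in[0,\pi)$ by the monotone equation

$$
\chi+\frac{2M}{R_e}\tan\frac\chi2=\psi . \tag{17}
$$

Put $B=R_e\sin\chi$. Let $b=R_e$ if $\chi\le\pi/2$, and $b=B$ otherwise. At conjunction $b\simeq2\sqrt{MR_e}$.

We now locate the minimisers. We use only that $F=1+2M/R+O(M^2/R^2)$, with the corresponding bounds on derivatives, and that $R_e/M$ is large.

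**They avoid the strong field.** Let $b_0=\sqrt{MR_e}$. The shortest Euclidean path outside the ball $R<b_0$ takes a time of at most

$$
R_e+R_o+2M\ln(R_eR_o/b_0^2)+O(M).
$$

A curve that enters a fixed large sphere $R=R_1$ needs, for its radial motion alone, at least

$$
R_e+R_o+2M\ln(R_eR_o/R_1^2)-2R_1-O(M).
$$

The second time is the larger when $R_e$ is large. So a minimiser is a light ray, and its closest approach $R_m$ exceeds any fixed multiple of $M$.

**They are nearly straight.** In Euclidean arc length $l$, the ray equation is

$$
\frac{d\mathbf e}{dl}=-\frac{2M}{R^3}\big[\mathbf X-(\mathbf X\cdot\mathbf e)\mathbf e\big]+O(M^2/R^3). \tag{18}
$$

Thus $d^2R^2/dl^2\ge1$, and $\int R^{-n}dl=O(R_m^{1-n})$ for $n\ge2$. The quantity $(1+2M/R)R\sin\alpha$ changes by $O(M^2/R_m)$ along the ray. At the observer $\mathbf e=\mathbf k+O(R_e/R_o)$, so $\mathbf e=\mathbf k+O(M/R_m)$ everywhere.

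**Their closest approach is $b+O(M)$.** Let $\chi'$ be the initial value of $\alpha$. If $\chi'\le\pi/2$, then $R_m=R_e$ and $\chi'=\chi+O(M/R_e)$, which proves the claim.

Otherwise $R_m=R_e\sin\chi'\,[1+O(M/R_m)]$. Let $\Lambda$ be the angle swept by $\mathbf X/R$, so that $d\Lambda/dl=\sin\alpha/R$. Equation (18) gives

$$
\frac{d(\Lambda+\alpha)}{dl}=\frac{2M\sin\alpha}{R^2}+O(M^2/R^3).
$$

Evaluating the right-hand side on the tangent line at closest approach, we find

$$
\Lambda=\chi'+\frac{2M}{R_e}\tan\frac{\chi'}2+O(M^2/R_m^2). \tag{19}
$$

Compare the ray with the curve that has the same $R(l)$ but follows the shortest great circle, with angular speed reduced by the factor $\psi/\Lambda$. The term $1+2M/R$ saves at least

$$
\frac12\Big(1-\frac{\psi^2}{\Lambda^2}\Big)\int\sin^2\alpha\,dl\ \ge\ \frac{\Lambda^2-\psi^2}{2\int R^{-2}dl},
$$

by the Cauchy–Schwarz inequality. The other terms cost $O(M^2/R_m)$. Minimality therefore gives $\Lambda=\psi+O(M^2/R_m^2)$.

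Since $\psi\le\pi$ and $\pi-\chi'\le(\pi/2)\sin\chi'$, Eq. (19) implies $R_m^2\ge MR_e$. The left-hand side of Eq. (17) has slope at least one, so $\chi'-\chi=O(M^2/R_m^2)$. These two estimates give $R_m=b+O(M)$.

**Comparison line.** It follows that, for some unit vector $\mathbf n\perp\mathbf k$, the ray follows the half-line $\bar{\mathbf X}=B\mathbf n+z\mathbf k$, $z\ge R_e\cos\chi$. Let $\bar\alpha$ be the angle between $\bar{\mathbf X}$ and $\mathbf k$. Integrating Eq. (18) back from the observer gives

$$
\mathbf X=\bar{\mathbf X}+O(MR/b),\qquad
\mathbf e=\mathbf k+\frac{2M}{B}(1-\cos\bar\alpha)\,\mathbf n+O(M^2/b^2). \tag{20}
$$

The case $B=0$ is understood as a limit. A smooth integrand that is homogeneous of degree $-n\le-2$ in $\mathbf X$ may therefore be integrated along this line, with error $O(M/b^n)$. On the line, $R=B/\sin\bar\alpha$ and $dl/R^2=|d\bar\alpha|/B$.

We make no claim about $\mathbf n$, which is very sensitive to the emitter position near the caustic. The next step makes it drop out.

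### 3.3. The spin as a displacement

Let $T_0$ be the first-arrival time of the same model with $a=0$. We compare $F$ with the non-rotating model centred at

$$
\mathbf d=(1+q)\,\mathbf d_0,\qquad \mathbf d_0=\mathbf a\times\mathbf k,
$$

where $q=O(M/b)$ is a constant to be chosen. Section 3.2 applies to both metrics. By Eq. (16), their difference along either minimiser is

$$
\begin{aligned}
\delta F={}&2Mq\,\mathbf d_0\cdot\nabla U+\Big(M^2-\frac{\mu^2}4\Big)\mathbf d_0\cdot\nabla U^2+2M\big[(\mathbf e-\mathbf k)\times\mathbf a\big]\cdot\nabla U\\
&-M\big[(\mathbf d_0\cdot\nabla)^2+(\mathbf a\cdot\nabla)^2\big]U+O\Big(\frac{M^4}{bR^3}\Big).
\end{aligned} \tag{21}
$$

Using Eq. (20), the first three terms integrate to $(\mathbf d_0\cdot\mathbf n)/B^2$ times

$$
-2MqB(1-\cos\chi)-\Big(M^2-\frac{\mu^2}4\Big)(\chi-\sin\chi\cos\chi)+2M^2(\chi+\sin\chi\cos\chi-2\sin\chi),
$$

with error $O(M^4/b^3)$. This expression vanishes if

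$$
q=\frac{(4M^2+\mu^2)\chi+(12M^2-\mu^2)\sin\chi\cos\chi-16M^2\sin\chi}{8MR_e\sin\chi\,(1-\cos\chi)} . \tag{22}
$$

The numerator is $O(\chi^3)$ for small $\chi$, so $q=O(M/b)$ for every $\chi$, as required.

For the fourth term, split $\mathbf a=a_\parallel\mathbf k+\mathbf a_\perp$. The vectors $\mathbf d_0$ and $\mathbf a_\perp$ are orthogonal and of equal length, and $U$ is harmonic. Hence

$$
\big[(\mathbf d_0\cdot\nabla)^2+(\mathbf a\cdot\nabla)^2\big]U
=(\mathbf k\cdot\nabla)\big[(a_\parallel^2-a_\perp^2)\,\mathbf k\cdot\nabla+2a_\parallel\,\mathbf a_\perp\cdot\nabla\big]U .
$$

Because $\mathbf e=\mathbf k+O(M/b)$, this term integrates to a boundary term at the emitter, again with error $O(M^4/b^3)$. The two bounds in Eq. (6) thus agree to that accuracy, whatever the vectors $\mathbf n$ of the two rays.

**Result 2.** *In the Kerr, JP and rotating JNW spacetimes, let $R_e/M$ be sufficiently large and $R_o\ge R_e^3/M^2$. With $\mathbf d=(1+q)\,\mathbf a\times\mathbf k$ and $q$ given by Eq. (22),*

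$$
\boxed{\,T=T_0(\mathbf X_e-\mathbf d,\ \mathbf X_o-\mathbf d)-\frac{M}{R_e^3}\Big[2(\mathbf a\cdot\mathbf k)(\mathbf a\cdot\mathbf X_e)-a^2\,\mathbf k\cdot\mathbf X_e\Big]+O\Big(\frac{M^4}{b^3}\Big),\,} \tag{23}
$$

*uniformly in the directions of the emitter, the observer and the spin.*

For Kerr, $T_0$ is the exact Schwarzschild delay in isotropic coordinates. An existing Schwarzschild code therefore acquires the terms of order $Ma$, $M^2a$ and $Ma^2$ through a shift of its arguments and one added term.

Equation (23) can be checked in three limits.

- Away from conjunction, displacing the Shapiro logarithm by $\mathbf d_0$ gives the standard frame-dragging delay $-2M\,\mathbf a\cdot(\mathbf X_e\times\mathbf k)/[R_e(R_e+\mathbf k\cdot\mathbf X_e)]$.
- For a ray on the spin axis the local term is $-Ma^2/R_e^2$. This agrees with the expansion of $\int(r^2+a^2)\,dr/\Delta$.
- At conjunction in Kerr, $q\simeq5\pi M/(16b)$. This is the caustic offset in Eq. (17) of Sereno & De Luca (2008).

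Those authors find that the caustic opens into an astroid at the next order. We therefore do not expect any displaced spherical model to improve the exponent of the remainder.

## 4. First-arrival time in the mimicker spacetimes

### 4.1. Deformed Kerr spacetime

The functions in Eq. (3) depend on $\theta$, so Result 1 does not apply directly. We enclose the JP light cones between separable ones.

Take $|\epsilon|\le20$ and $r_*=12M$, so that $|h|<0.012$. Let $W_0(r)$ and $\Delta_0(r)$ be the equatorial values of Eq. (3), and put

$$
\eta=\frac{|\epsilon|M^3a^2}{r^5}<10^{-4},\qquad W_\pm=(1\pm3\eta)W_0 .
$$

The models $(W_\pm,\Delta_0)$ satisfy Eq. (7). Direct differentiation gives $r\Delta_0'\le2.24\Delta_0$ and $rW_\pm'\ge1.94W_\pm$. Also $\Delta_0\ge0.82r^2$ and $W_0-\Delta_0=2Mr/H>3\eta W_0$. Let $T_\pm$ be their first-arrival times, given by Eq. (14).

From Eq. (3),

$$
\frac{\partial W}{\partial\cos^2\theta}=\frac{a^2h}{H}\Big(\frac2H-1\Big),\qquad
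\frac{\partial\Delta}{\partial\cos^2\theta}=\frac{a^2h}{H}\Big[\frac2H\Big(1-\frac{2Mr}{\rho^2}\Big)-1\Big].
$$

Both have modulus at most $1.04\,\eta r^2$. Hence $|\ln(W/W_0)|\le1.1\eta$ and $|\ln(\Delta/\Delta_0)|\le1.3\eta$.

On any of these cones, the square root in Eq. (5) is at most $1.123W$, by the first bound in Eq. (8). Exchanging $\Delta$ and $\Delta_0$ thus changes it by less than $1.5\eta W$. Since $1.1+1.5<3$, we have $\mathcal C_-\subset\mathcal C_{\rm JP}\subset\mathcal C_+$. Therefore $T_-\le T_{\rm JP}\le T_+$.

To bound the gap, note that neither Eq. (4) nor $\dot\phi=aN+\omega$ contains $W$. Take a minimiser for $W_-$ with closest approach $r_m>r_*$. The same $r,\theta,N,\omega$ define a causal curve for $W_+$, which arrives later by $\int6\eta W_0N\,d\gamma$. By Eqs. (8) and (9),

$$
N\,d\gamma=\frac{|dr|}{\Delta_0\sqrt{1-\kappa^2/u^2}}\le\frac{|dr|}{\Delta_0\sqrt{1-r_m/r}} .
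$$

There are at most two radial legs, and $W_0/\Delta_0\le1.2$. Finally,

$$
\int_{r_m}^\infty r^{-5}(1-r_m/r)^{-1/2}dr=\frac{32}{35\,r_m^4}.
$$

The numerical factor is $2\times6\times1.2\times32/35<14$.

**Result 3.** *For $|\epsilon|\le20$ and any emitter and observer in $r\ge12M$,*

$$
\boxed{\,T_-\le T_{\rm JP}\le T_+,\qquad T_+-T_-\le\frac{14\,|\epsilon|M^3a^2}{r_m^4}.\,} \tag{24}
$$

*The second inequality holds whenever the minimiser for $W_-$ has closest approach $r_m>12M$.*

Take $M=19.68$ s, $a=0.9M$ and $\epsilon=2$, as in B25. The gap is then at most $4.5\ \mu$s for $r_m=100M$, and $2.8$ ms for $r_m=20M$.

The signal itself follows from Eqs. (6), (16) and (20), by integrating $-\epsilon M^3\sin^2\alpha/(2R^3)$. At equal positions,

$$
T_{\rm JP}-T_{\rm Kerr}=-\frac{\epsilon M^3}{6R_e^2}(2+\cos\chi)\tan^2\frac\chi2+O(M^4/b^3). \tag{25}
$$

B25 measure delays relative to $\psi=\pi/2$ on an orbit with $r_e=100M$. At $\psi=0$, Eq. (25) gives $\epsilon M^3/(3r_e^2)=1.31$ ms for $\epsilon=2$. Their numerical value is $1.304$ ms.

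Equal coordinate radius is not an observable condition, whereas equal orbital period is. Equatorial circular geodesics obey $g_{tt}'+2g_{t\phi}'\Omega+g_{\phi\phi}'\Omega^2=0$. At fixed radius the deformation changes $\ln\Omega^2$ by $-3\epsilon M^2/(2R_e^2)+O(M^3/R_e^3)$. At fixed period it therefore moves the orbit by $\delta R_e\simeq-\epsilon M^2/(2R_e)$.

The first variation of the travel time is $\partial T/\partial R_e=-\cos\chi+O(M/b)$. At equal mass, spin, period and phase we thus have

$$
T_{\rm JP}-T_{\rm Kerr}=\frac{\epsilon M^2}{2R_e}\cos\chi+O(M^3/b^2). \tag{26}
$$

In the example above this is about $0.20$ s. It is a rescaling of the Rømer delay, so a timing fit may absorb it into other parameters.

### 4.2. Rotating Janis–Newman–Winicour spacetime

This metric is separable, so Result 1 gives its delay exactly for any orbit and observer. At equal $\mathbf X$, Eq. (16) gives

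$$
F_{\rm JNW}-F_{\rm Kerr}=-\frac{\mu^2-M^2}{4R^2}+O(M^3/R^3).
$$

Equations (6) and (20) then yield

$$
T_{\rm JNW}-T_{\rm Kerr}=-\frac{\mu^2-M^2}{4R_e}\,\frac{\chi}{\sin\chi}+O(M^3/b^2). \tag{27}
$$

B25 instead compare the two spacetimes at equal $r_e$. By Eq. (15), this moves the JNW pulsar inwards by $\mu-M+(\mu^2-M^2)/(4r_e)+O(M^3/r_e^2)$.

The usual Rømer and Shapiro terms give $T(\psi=0)-T(\psi=\pi/2)=-R_e-2M\ln2+O(M^2/R_e)$. Combining the displacement with Eq. (27), we find that the quantity reported by B25 at $\psi=0$ is

$$
(\mu-M)+\frac{\pi(\mu^2-M^2)}{8r_e}+O(M^3/r_e^2). \tag{28}
$$

For $\nu=0.6,\ 0.75,\ 0.9$, the two displayed terms give $13.26$, $6.62$ and $2.20$ s. These match all the digits quoted by B25. The first term supplies 99 per cent of each value. It records only the offset between the radial coordinates of the two metrics.

For the comparison at equal period, the expressions in Sect. 3.2 give

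$$
\begin{aligned}
-g_{tt}&=\exp\big[-2M/\xi-M\mu^2/(6\xi^3)+\dots\big],\\
K&=\xi^2+2M\xi+2M^2-\mu^2/2+O(M^3/\xi).
\end{aligned}
$$

At fixed radius, $\ln\Omega^2$ therefore exceeds its Kerr value by $(\mu^2-M^2)/(4R_e^2)+O(M^3/R_e^3)$. At fixed period, $\delta R_e\simeq(\mu^2-M^2)/(12R_e)$. At equal mass, spin, period and phase we obtain

$$
T_{\rm JNW}-T_{\rm Kerr}=-\frac{\mu^2-M^2}{4R_e}\Big(\frac{\chi}{\sin\chi}+\frac{\cos\chi}{3}\Big)+O(M^3/b^2). \tag{29}
$$

For $\nu=0.6$, the difference between $\psi=0$ and $\psi=\pi/2$ is now about $21$ ms, in place of $13.26$ s. Near conjunction the first term grows to $-\pi(\mu^2-M^2)/(4b)$, about $-1.4$ s. That part does not come from the coordinate offset.

## 5. Discussion and conclusions

We have obtained the first-arrival time of a pulsar signal in three rotating spacetimes, without restricting the emitter or the observer to the equator. The analysis has the following limits.

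- It treats only the first signal, in vacuum and outside a cut-off radius. Later images are not covered.
- It describes propagation. The pulsar's world line, its Einstein delay and Solar System terms must be supplied separately.
- Results 1 and 3 are non-perturbative and have explicit constants. Result 2 and Eqs. (25)–(29) are asymptotic, and we have not evaluated their remainder constants.
- We make no forecast of detectability, which would require a full timing fit.

Our conclusions are as follows.

- In Kerr and rotating JNW, the first-arrival time for general geometry is given exactly by Eq. (14). This covers the inclined and eccentric orbits and the general observers left open by B25.
- Non-separability of the JP metric leaves an uncertainty of at most $14|\epsilon|M^3a^2/r_m^4$. For the parameters of B25 this is a few microseconds for direct rays.
- Through third order, the spin acts as a displacement plus one local term, at every orbital phase. The remainder scale $M^4/b^3$ is about $20\ \mu$s for $b=100M$ and $2.5$ ms for $b=20M$.
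- Comparing orbits at equal period reverses the ranking of the two mimickers on the near side of the orbit. The JNW signal for $\nu=0.6$ falls from 13.26 s to about 21 ms. The JP signal for $\epsilon=2$ rises from 1.3 ms to about 0.20 s. The most distinctive JNW signature lies near superior conjunction.

## Data availability

No data or code were used. The numbers are direct evaluations of the displayed formulae or are quoted from the cited papers.
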